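\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\def\C{{\mathbb{C}}}
\def\R{{\mathbb{R}}}
\def\Z{{\mathbb{Z}}}
\def\<{{\langle}}
\def\>{{\rangle}}
\def\p{{\partial}}
\def\e{{\epsilon}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\def\fine{\hfill{\rule{2mm}{2mm}}\vspace{3mm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Local Solvability of Complex Vector Fields\\ with Linear Coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, in every dimension, which operators $L+c$ are locally solvable at the origin, where $L$ is a complex vector field with linear coefficients and $c$ is a complex constant.
\end{abstract}

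\section{Introduction}
In this paper we characterize the local solvability at the origin of the first order operators
\begin{equation}\label{op}
P=L+c,\qquad L=\sum_{j,k=1}^n m_{jk}\,x_k\,\p_j,\qquad x\in\R^n,
\end{equation}
where $\p_j=\p/\p x_j$, $M=(m_{jk})$ is an arbitrary complex matrix and $c\in\C$. We write $M=A+iB$ with $A,B$ real, so that
$$L=X+iY,\qquad X=\<Ax,\p\>,\qquad Y=\<Bx,\p\>.$$
The field $L$ vanishes on the critical set $Z=\ker A\cap\ker B$, and $P$ is not of principal type there. Any smooth first order operator has a model of the form \eqref{op} at a point where its principal part vanishes.

As usual, $P$ is said to be \emph{locally solvable at the origin} if there is a neighborhood $U$ of $0$ such that $Pu=f$ has a solution $u\in\mathcal D'(U)$ for every $f\in C_0^\infty(U)$. By H\"ormander's theorem (\cite{ho}, Thm.~6.1.1), the Poisson bracket of the principal symbol with its conjugate must then vanish at all the real zeros of the symbol over $U$. Since $P$ commutes with dilations, this means that
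\begin{equation}\label{H}
\textbf{(H)}\qquad\qquad (AB-BA)x\in\R\,Ax+\R\,Bx\qquad\text{for every }x\in\R^n.
\end{equation}
Outside $Z$, local solvability is equivalent to condition (P) of Nirenberg and Treves \cite{nt}, which implies (H). At a critical point no condition of this kind can suffice. For instance, $x_1\p_2-x_2\p_1$ is a real vector field, but its range is orthogonal to all radial test functions.

The case of real coefficients, $B=0$, is understood. M\"uller \cite{mu} showed that $X+c$ can fail to be solvable only if $A$ is semisimple with imaginary spectrum, and that the answer is then given by a Diophantine condition. For $c=0$, Treves \cite{tr2} gave a geometric statement: $X$ is locally solvable if and only if not all of its orbits in $\R^n\setminus Z$ have compact closure in that set. Treves also proposed the study of complex vector fields with critical points, and treated complex linear coefficients in the plane (see \cite{tr3}). Planar fields with homogeneous coefficients were studied by Meziani \cite{me}. To our knowledge, the complex case has remained open for $n\geq3$, even when $c=0$.

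Here we solve the problem for all $n$, $M$ and $c$. Let $G\subset GL(n,\R)$ be the group generated by the matrices $e^{sA+tB}$, $s,t\in\R$. We shall prove (Theorem \ref{main}) that, \emph{if $G$ is unbounded, then $P$ is locally solvable at the origin if and only if} (H) \emph{holds}. In particular there are no exceptional values of $c$. If $G$ is bounded, (H) forces $L$ to be a complex combination of commuting rotations: in suitable linear coordinates $(z,y)\in\C^d\times\R^{n-2d}$,
\begin{equation}\label{rot}
L=\sum_{j=1}^d\lambda_j\,\p_{\theta_j},\qquad \theta_j=\arg z_j,\quad\lambda_j\in\C .
\end{equation}
In this case $P$ is locally solvable at the origin if and only if there are constants $C,N>0$ such that
\begin{equation}\label{D}
\Big|c+i\sum_{j=1}^d k_j\lambda_j\Big|\geq C^{-1}(1+|k|)^{-N}\qquad\text{for every }k\in\Z^d .
\end{equation}
For $c=0$ it follows that the criterion of \cite{tr2} remains true for complex fields in every dimension, once condition (P) is added to it (Remark \ref{geom}).

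The proof starts by showing that (H) leaves only four types of fields. The most delicate one is $[X,Y]=Y$. There the natural $L^2$ estimate holds only for $c$ in a half-plane. We move $c$ into that half-plane by intertwining operators, in the spirit of the concatenations of Treves \cite{tr1}. This may leave a finite system in fewer variables, which is not invertible when $\re c$ takes certain values. These values are reached by conjugating $P$ with the complex powers of a singular eigenfunction of $L$ and applying the maximum principle in the exponent.

Section \ref{general} contains the classification, the case $[X,Y]=Y$ and the main theorem. Some examples are discussed in Section \ref{examples}, and the fields \eqref{rot} in Section \ref{rotation}. The remaining commuting fields are treated in Appendix I, and the two types tangent to a family of parallel planes in Appendix II.

\section{The general case}\label{general}
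We shall freely make real linear changes of variables and multiply $P$ by nonzero complex numbers. These operations affect neither solvability, nor (H), nor the boundedness of $G$. The second one allows us to replace $A$ by any combination $sA+tB$ with $(s,t)\in\R^2\setminus0$. For $v\in\C^n$ we put $\p_v=\sum v_j\p_j$. The transpose of $P$ is
\begin{equation}\label{transp}
{}^tP=-(L+\tr M-c).
\end{equation}

We say that $P$ is \emph{solvable on bounded sets} if, for every bounded open set $U$ and every $f\in C^\infty(\R^n)$, there is $u\in\mathcal D'(U)$ with $Pu=f$ in $U$. By dilation it is enough to check this for one bounded neighborhood $U$ of the origin, and $f$ may be cut off outside any neighborhood of $\overline U$. By the Hahn--Banach theorem, a solution exists as soon as
\begin{equation}\label{HB}
\Big|\int f\phi\,dx\Big|\leq C\,\|{}^tP\phi\|_{C^m},\qquad\phi\in C_0^\infty(U),
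\end{equation}
with $C$ and $m$ independent of $\phi$.

Our first task is to describe the fields satisfying (H).

\begin{lemma}\label{structure}
Condition {\rm(H)} holds if and only if at least one of the following is true:
\begin{itemize}
\item[$(a)$] $[X,Y]$ is a linear combination of $X$ and $Y$ with constant coefficients;
\item[$(b)$] the ranges of $A$ and $B$ lie in a plane $\Pi=\R e_1\oplus\R e_2$, and the quadratic form $q$ defined by $Ax\wedge Bx=q(x)\,e_1\wedge e_2$ is semidefinite.
\end{itemize}
If $(b)$ holds and $(a)$ does not, then $Lq\notin\C q$; in particular $q\neq0$.
\end{lemma}
{\bf Proof.} The Lie derivatives of the bivector field $\omega=X\wedge Y$ are
\begin{equation}\label{lie}
\mathcal L_X\omega=X\wedge[X,Y],\qquad\mathcal L_Y\omega=Y\wedge[X,Y].
\end{equation}
Since $[X,Y]$ vanishes wherever $X$ and $Y$ both do, it follows that
\begin{equation}\label{deg}
\text{if }\omega(x)=0,\text{ then (H) holds at }x\iff\mathcal L_X\omega(x)=\mathcal L_Y\omega(x)=0 .
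\end{equation}
Clearly $(a)$ implies (H). Under $(b)$, the field $[X,Y]$ takes values in $\Pi$, so (H) holds where $q\neq0$. Where $q=0$ we also have $dq=0$, and \eqref{deg} applies.

Suppose now that (H) holds and $(a)$ fails. Then $A$ and $B$ are linearly independent.

We first check that $\omega\not\equiv0$. Otherwise the rows $a_j$, $b_j$ of $A$, $B$, regarded as linear forms, satisfy $a_jb_k=a_kb_j$. If two rows of $A$ were independent, unique factorization would give $B\in\R A$, and the same holds with $A$ and $B$ interchanged. So both matrices have rank one, and they have the same range: $Ax=a(x)v$, $Bx=b(x)v$. But then $BA-AB=b(v)A-a(v)B$, which is $(a)$.

Write $\omega=q\,\omega_0$, where the real polynomial $q$ is a greatest common divisor of the coefficients of $\omega$. It is homogeneous of degree $0$, $1$ or $2$, and the coefficients of $\omega_0$ have no common factor. On the set $\omega\neq0$ we have $[X,Y]=aX+bY$, where $a,b$ are rational functions, homogeneous of degree $0$. By \eqref{lie},
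$$bq\,\omega_0=(Xq)\,\omega_0+q\,\mathcal L_X\omega_0,\qquad -aq\,\omega_0=(Yq)\,\omega_0+q\,\mathcal L_Y\omega_0 .$$
If $Xq$ and $Yq$ were multiples of $q$, then $a\omega_0$ and $b\omega_0$ would have polynomial coefficients. Hence $a$ and $b$ would be polynomials, therefore constants, and $(a)$ would hold. We conclude that
\begin{equation}\label{noninv}
Lq\notin\C q .
\end{equation}
In particular $q$ is not constant. On the other hand, \eqref{deg} gives
\begin{equation}\label{zeros}
Lq(x)=0\qquad\text{whenever}\quad q(x)=0,\quad\omega_0(x)\neq0 .
\end{equation}
If $q$ were linear, $\omega_0$ would not vanish identically on the hyperplane $q=0$, and \eqref{zeros} would contradict \eqref{noninv}. So $q$ is quadratic and $\omega_0$ is a nonzero constant bivector. It is decomposable, say $\omega_0=e_1\wedge e_2$. Thus $Ax,Bx\in\R e_1\oplus\R e_2$ when $q(x)\neq0$, hence for all $x$.

Finally, a real quadratic form which vanishes on the null cone of an indefinite quadratic form is a multiple of it. By \eqref{noninv} and \eqref{zeros}, $q$ must be semidefinite. \fine

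\begin{lemma}\label{normal}
If {\rm(H)} holds, $L$ can be reduced to one of the following types:
\begin{itemize}
\item[{\rm(I)}] $[X,Y]=0$;
\item[{\rm(II)}] $[X,Y]=Y\neq0$;
\item[{\rm(III)}] $L=p(\theta)\p_\theta+b(\theta)\,r\p_r$, where $(r,\theta)$ are polar coordinates in the $(x_1,x_2)$ plane, $p$ has no zeros, and $\im(b/p)$ does not change sign and is not identically zero;
\item[{\rm(IV)}] $L=\alpha\p_1+\beta\p_2$, where $\alpha=x_1+ix_3$, $\beta=a\alpha+bx_3$ with $a,b\in\C$, and $\im(\overline\alpha\beta)\geq0$.
\end{itemize}
If moreover $G$ is bounded, then $L$ has the form \eqref{rot}.
\end{lemma}
{\bf Proof.} Assume $(a)$ of Lemma \ref{structure}, with $[X,Y]\neq0$. Multiplying $L$ by a unimodular number does not change $[X,Y]$, and can be used to make $Y$ proportional to it. A further real factor gives (II).

Assume next that $(b)$ holds and $(a)$ fails. Complete $e_1,e_2$ to a basis of $\R^n$. Then $L=\alpha\p_1+\beta\p_2$ with complex linear forms $\alpha,\beta$, and $q=\im(\overline\alpha\beta)$. The form $\im(\overline{w_1}w_2)$ has signature $(2,2)$ on $\C^2=\R^4$, so it is indefinite on every three-dimensional subspace. Hence $Z$, the kernel of $x\mapsto(\alpha(x),\beta(x))$, has codimension at most $2$. By \eqref{noninv},
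\begin{equation}\label{square}
\text{there is no real linear form }\ell\text{ with }\ q\in\R\ell^2\ \text{ and }\ L\ell\in\C\ell .
\end{equation}
This excludes codimension $1$, so the codimension is $2$. Also $\Pi\not\subset Z$, since otherwise $AB=BA=0$. Two possibilities remain.

If $\Pi\cap Z=0$, we take $e_3,\dots,e_n$ in $Z$. Then $L$ involves only $x_1,x_2$, and $L=p\,\p_\theta+b\,r\p_r$ with $q=r^2\im(\overline b p)$. A zero of $p$ gives a common eigenvector $e\in\Pi$ of $A$ and $B$. In that case the hyperplane $\R e\oplus Z$ is invariant and the semidefinite form $q$ vanishes on it, against \eqref{square}. So we have (III).

If $\Pi\cap Z$ is a line, we choose the basis so that $Z$ is spanned by $e_2,e_4,\dots,e_n$. Then $\alpha,\beta$ depend only on $x_1,x_3$. Suppose that $\alpha$ is a complex multiple of a real form $\ell(x_1,x_3)$. Then $\ell$ divides the semidefinite form $q$, so $q\in\R\ell^2$, and $L\ell=\alpha\,\p_1\ell\in\C\ell$, against \eqref{square}. Therefore $\re\alpha$ and $\im\alpha$ are independent. Divide $L$ by the constant $\p_1\alpha\neq0$, and take the real and imaginary parts of the new $\alpha$ as the coordinates $x_1,x_3$. After changing the sign of $x_2$ if necessary, we have (IV).

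If $G$ is bounded, it preserves a Euclidean structure, for which $A$ and $B$ are skew-symmetric. Two skew-symmetric matrices with range in one plane are proportional. Type (II) is impossible, since there $BA-AB=B$, whence $\tr B^2=0$ and $B=0$. So $A$ and $B$ commute, and their simultaneous normal form is \eqref{rot}. \fine

We need two elementary tools.

\begin{lemma}\label{shift}
Let $\kappa$ be an eigenvalue of $M$. If $P-\kappa$ is solvable on bounded sets, then so is $P$.
\end{lemma}
{\bf Proof.} Let $Mv=\kappa v$, $v\in\C^n\setminus0$. Then $[\p_v,L]=\kappa\p_v$, that is, $P\p_v=\p_v(P-\kappa)$. Given $f\in C^\infty(\R^n)$, the Malgrange--Ehrenpreis theorem provides $F\in C^\infty(\R^n)$ with $\p_vF=f$. If $(P-\kappa)w=F$ in $U$, then $u=\p_vw$ solves $Pu=f$ in $U$. \fine

\begin{lemma}\label{remov}
Let $W\neq\R^n$ be a linear subspace invariant under $A$ and $B$. If $u,f\in L^1_{\rm loc}(U)$ and $Pu=f$ in $U\setminus W$, then $Pu=f$ in $U$.
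\end{lemma}
{\bf Proof.} Let $d(x)$ be the distance from $x$ to $W$. By invariance, $|Ld|\leq Cd$ outside $W$. Take $\chi\in C^\infty(\R)$ equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and put $\chi_\delta=\chi(d/\delta)$. The functions $L\chi_\delta$ are uniformly bounded and supported where $d\leq\delta$. We may therefore let $\delta\to0$ in $P(\chi_\delta u)=\chi_\delta f+(L\chi_\delta)u$. \fine

We now turn to type (II). In terms of matrices, $[X,Y]=Y$ reads $BA-AB=B$. Consequently
\begin{equation}\label{conj}
\tr B=0,\qquad AB=B(A-1),\qquad M=e^{iB}Ae^{-iB}.
\end{equation}
Throughout the rest of this section, $\|\cdot\|$ is the norm of $L^2(\R^n)$.

\begin{lemma}\label{halfplane}
Let $L$ be of type {\rm(II)} and let $\re c\leq\frac12\tr A-\frac54$. For every $g\in L^2(\R^n)$ there is $u\in L^2(\R^n)$ with $Pu=g$ and $\|u\|\leq\|g\|$.
\end{lemma}
{\bf Proof.} By \eqref{transp}, $-{}^tP=K+S+\mu$, where
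$$K=X+\tfrac12\tr A-i\im c,\qquad S=iY,\qquad\mu=\tfrac12\tr A-\re c\geq\tfrac54 .$$
On $C_0^\infty(\R^n)$ the operator $K$ is skew-symmetric, $S$ is symmetric, and $[K,S]=S$. Hence
\begin{align*}
\|{}^tP\phi\|^2&=\|K\phi\|^2+\|(S+\mu)\phi\|^2-(S\phi,\phi)\\
&=\|K\phi\|^2+\|(S+\mu-\tfrac12)\phi\|^2+(\mu-\tfrac14)\|\phi\|^2\ \geq\ \|\phi\|^2,
\end{align*}
and the statement follows by duality. \fine

If $A$ has an eigenvalue with positive real part, Lemma \ref{shift} will carry every $c$ into this half-plane. The next two lemmas concern the opposite case:
\begin{equation}\label{left}
L\text{ is of type (II), and all the eigenvalues of }A\text{ have real part}\leq0 .
\end{equation}
Write $\R^n=V_0\oplus V_-$, where $V_0$ and $V_-$ are the spectral subspaces of $A$ for the eigenvalues with zero and with negative real part. Let $\pi_0,\pi_-$ be the corresponding projections, extended to $\C^n$. By \eqref{conj}, $B$ maps the generalized eigenspace of $A$ for $\kappa$ into the one for $\kappa-1$. Thus $\pi_0B=0$, and $V_-\neq0$.

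\begin{lemma}\label{lines}
Assume \eqref{left}. Let $U$ be a ball and $f\in C^\infty(\R^n)$. For every sufficiently small $\e>0$ there is a constant $C$ such that, whenever $\re s=\pm\e$, the equation $(P+s)v_s=f$ has a solution in $U$ with $\|v_s\|_{L^2(U)}\leq C$.
\end{lemma}
{\bf Proof.} Put $x'=\pi_0x$ and $\zeta=\pi_-e^{-iB}x$. From $\pi_0B=0$ and \eqref{conj} we get
\begin{equation}\label{coord}
x=e^{iB}(x'+\zeta),\qquad Lx'=Ax',\qquad L\zeta=A\zeta .
\end{equation}
So $L$ acts on functions of $x'$ as the real vector field $X'=\<Ax',\p_{x'}\>$. Since $A|_{V_0}$ has trace zero, $X'$ generates a unitary group on $L^2(V_0)$. (If $V_0=0$, this space is $\C$ and $X'=0$.) Hence
\begin{equation}\label{res}
\|(X'+\gamma)^{-1}\|_{L^2(V_0)\to L^2(V_0)}\leq|\re\gamma|^{-1},\qquad\re\gamma\neq0 .
\end{equation}
Moreover $L$ preserves the space $\mathcal P_j$ of homogeneous polynomials of degree $j$ in the components of $\zeta$. Its eigenvalues on $\mathcal P_j$ are sums of $j$ eigenvalues of $A|_{V_-}$. We can therefore fix $k\geq1$ such that
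\begin{equation}\label{k}
\re(c+\kappa)+1\leq\tfrac12\tr A-\tfrac54\qquad\text{for every eigenvalue $\kappa$ of $L$ on }\mathcal P_k .
\end{equation}

Let $h=x-(\cos B)x'$. By \eqref{coord}, $h=e^{iB}\zeta+i(\sin B)x'$ is a linear function of $(x',\zeta)$. Since $h$ is real, we also have $h=\re(e^{iB}\zeta)$, so $|h|\leq C|\zeta|$. Taylor's formula at the point $(\cos B)x'$, with increment $h$, gives
$$f(x)=\sum_{|\nu|<k}\zeta^\nu f_\nu(x')+R(x),\qquad |R|\leq C|\zeta|^k\ \text{ in }U,$$
with smooth $f_\nu$. We write $R=\sum_{|\nu|=k}\zeta^\nu f_\nu(x)$, where the functions $f_\nu=R\,\overline{\zeta^\nu}/\sum_{|\nu'|=k}|\zeta^{\nu'}|^2$ are bounded in $U$. After truncations which do not alter $f$ in $U$, we may assume that $f_\nu\in L^2(V_0)$ for $|\nu|<k$, and $f_\nu\in L^2(\R^n)$ for $|\nu|=k$.

We solve the equation separately for the terms of each degree $j\leq k$. Choose a basis $(p_l)$ of $\mathcal P_j$ with $Lp_l=\kappa_lp_l+\sum_{m<l}c_{ml}p_m$. The equation $(P+s)\sum p_lu_l=\sum p_lg_l$ is satisfied if
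$$(L+c+s+\kappa_l)u_l=g_l-\sum_{m>l}c_{lm}u_m\qquad\text{for every }l .$$
This system is triangular. For $j=k$ and $\e\leq1$ we solve it in $L^2(\R^n)$, by \eqref{k} and Lemma \ref{halfplane}. For $j<k$ we solve it in $L^2(V_0)$ by \eqref{res}: indeed, for small $\e>0$, none of the finitely many numbers $\re(c+\kappa_l)\pm\e$ is zero. All the bounds are independent of $\im s$. \fine

\begin{lemma}\label{time}
Assume \eqref{left}. There are a nonzero complex linear form $\ell_0$, whose real kernel $W$ is invariant under $A$ and $B$, and a function $\tau\in C^\infty(\R^n\setminus W)$ such that
$$L\tau=1,\qquad|\im\tau|\leq\pi,\qquad|\re\tau|\leq C\big(1+\big|\log|\ell_0|\big|\big)\ \text{ on bounded sets}.$$
\end{lemma}
{\bf Proof.} Since $V_-\neq0$, there is a complex linear form $\ell\neq0$ with $X\ell=\kappa\ell$ and $\re\kappa<0$. Then $XY^j\ell=(\kappa+j)Y^j\ell$, so $Y^j\ell=0$ for large $j$. Let $\ell_0=Y^j\ell$ be the last nonzero term, and put $\kappa_0=\kappa+j$. We have $X\ell_0=\kappa_0\ell_0$ and $Y\ell_0=0$, so $W$ is invariant.

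If $\re\kappa_0\neq0$, take $\tau=\log|\ell_0|/\re\kappa_0$. Otherwise $j\geq1$, and the real function $y=\re\big((Y^{j-1}\ell)/\ell_0\big)$ satisfies $Xy=-y$ and $Yy=1$. Thus $L(y-i)=-(y-i)$, and we take $\tau=-\log(y-i)$, with the principal branch. \fine

\begin{proposition}\label{typeII}
If $L$ is of type {\rm(II)}, then $P$ is solvable on bounded sets for every $c\in\C$.
\end{proposition}
{\bf Proof.} By \eqref{conj}, $A$ and $M$ have the same eigenvalues. Suppose that one of them, $\kappa$, has positive real part. Then Lemma \ref{halfplane} applies to $P-j\kappa$ for large $j$, and we conclude by using Lemma \ref{shift} $j$ times.

Otherwise \eqref{left} holds. Fix a ball $U$ centered at $0$ and $f\in C^\infty(\R^n)$. Choose $\e>0$ so small that Lemma \ref{lines} applies and that $e^{\e|\re\tau|}\in L^2(U)$, with $\tau$ given by Lemma \ref{time}. Then
\begin{equation}\label{exp}
\|e^{s\tau}\|_{L^2(U)}\leq Ce^{\pi|\im s|},\qquad|\re s|\leq\e .
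\end{equation}
For $\phi\in C_0^\infty(U)$ put
$$\Phi(s)=e^{s^2}\int e^{s\tau}f\phi\,dx .$$
This function is continuous in the strip $|\re s|\leq\e$ and holomorphic in its interior. By \eqref{exp}, it tends to $0$ at infinity.

Let $\re s=\pm\e$. Since $L\tau=1$, in $U\setminus W$ we have
$$P(e^{s\tau}v_s)=e^{s\tau}(P+s)v_s=e^{s\tau}f .$$
Both $e^{s\tau}v_s$ and $e^{s\tau}f$ are in $L^1(U)$, so by Lemma \ref{remov} the equation $P(e^{s\tau}v_s)=e^{s\tau}f$ holds in all of $U$. Therefore
$$|\Phi(s)|\leq|e^{s^2}|\,\|e^{s\tau}\|_{L^2(U)}\|v_s\|_{L^2(U)}\sup|{}^tP\phi|\leq C'\sup|{}^tP\phi|,$$
with $C'$ independent of $s$ and $\phi$. By the maximum principle the same bound holds for $\Phi(0)=\int f\phi\,dx$. This is \eqref{HB}. \fine

We can now give the complete characterization.

\begin{theorem}\label{main}
Let $P=L+c$ be the operator \eqref{op}. Then $P$ is locally solvable at the origin if and only if {\rm(H)} holds and one of the following conditions is satisfied:
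\begin{itemize}
\item[$(i)$] $G$ is unbounded;
\item[$(ii)$] $G$ is bounded, so that $L$ has the form \eqref{rot}, and \eqref{D} holds.
\end{itemize}
In that case $Pu=f$ has a solution $u\in\mathcal D'(U)$ for every bounded open set $U\subset\R^n$ and every $f\in C^\infty(\R^n)$.
\end{theorem}
{\bf Proof.} We saw in the Introduction that (H) is necessary. Assume that it holds, and apply Lemma \ref{normal}. If $G$ is bounded, the theorem follows from Proposition \ref{rotprop}. If $G$ is unbounded, then $P$ is solvable on bounded sets: by Proposition \ref{typeI} for type (I), by Proposition \ref{typeII} for type (II), and by Propositions \ref{typeIII} and \ref{typeIV} for types (III) and (IV). \fine

\begin{remark}\label{geom}
{\rm For linear fields, (H) is equivalent to condition (P) in $\R^n\setminus Z$. Indeed, (P) implies (H). Conversely, \eqref{D} holds for almost every $c$ by the Borel--Cantelli lemma. So under (H) some operator $L+c$ is solvable on bounded sets, and (P) follows from \cite{nt}.

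Next, $G$ fixes $Z$ pointwise. If $G$ is unbounded, it has an unbounded orbit. If it is bounded, it preserves a Euclidean norm, and hence the distance from $Z$. Since \eqref{D} fails for $c=0$, we obtain the following statement. \emph{A complex vector field $L$ with linear coefficients is locally solvable at the origin if and only if it satisfies {\rm(P)} in $\R^n\setminus Z$ and not all of its orbits in $\R^n\setminus Z$ have compact closure in that set.}}
\end{remark}

\section{Some examples}\label{examples}
\subsection{A family of fields in $\R^3$}
For $b\in\C$, consider
$$P=(x_1+ix_3)(\p_1+i\p_2)+b\,x_3\p_2+c .$$
Here $\tr A=1$, so $G$ is unbounded. We have $X\wedge Y=q\,\p_1\wedge\p_2$, with
$$q=x_1^2+(\im b)\,x_1x_3+(1-\re b)\,x_3^2 .$$
If $q$ is semidefinite, (H) holds by Lemma \ref{structure}. If not, there is a point where $q=0$, $x_3\neq0$ and $\p_1q\neq0$. There $Lq=(x_1+ix_3)\p_1q\neq0$, and (H) fails by \eqref{deg}. Hence, whatever $c$ is, $P$ is locally solvable at the origin if and only if
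$$(\im b)^2+4\re b\leq4 .$$

\subsection{Holomorphic fields and twisted rotations}
Let $L=\sum_{j,k}h_{jk}z_k\,\p/\p z_j$ in $\C^d=\R^{2d}$, where $h=(h_{jk})$ is a nonzero complex matrix. The real and imaginary parts of $L$ commute, and $G=\{e^{wh}:w\in\C\}$ is unbounded by Liouville's theorem. So $L+c$ is always locally solvable, with no condition on resonances or small divisors.

In $\R^4$, let $\theta_1$, $\theta_2$ be the polar angles of $(x_1,x_2)$ and $(x_3,x_4)$. By \eqref{D}, the operator $\p_{\theta_1}+i\p_{\theta_2}+c$ is locally solvable at the origin exactly when $c\notin\Z+i\Z$. By contrast, $\p_{\theta_1}+ix_3\p_4+c$ is solvable for every $c$, although all the orbits in the hyperplane $x_3=0$ are compact.

\subsection{A variable term of order zero}
Theorem \ref{main} becomes false if $c$ is allowed to depend on $x$, even linearly. The field $x_1\p_2$ in $\R^2$ satisfies (H) and generates an unbounded group. Consider however $Q=x_1\p_2-x_2$, and put
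$$\phi_\e(x)=\chi_1(x_1/\e)\,\chi_2(x_2)\,e^{-x_2^2/(2x_1)} .$$
Here $\chi_1\in C_0^\infty((1,2))$ and $\chi_2\in C_0^\infty(\R)$ are nonnegative, $\chi_1\not\equiv0$, and $\chi_2$ has small support and equals $1$ near $0$. The exponential is annihilated by ${}^tQ$. Hence all the derivatives of ${}^tQ\phi_\e$ are $O(\e^N)$ for every $N$, whereas $\int\phi_\e\,dx\geq C^{-1}\e^{3/2}$. So $Qu=1$ has no distribution solution near the origin.

\section{Operators of rotation type}\label{rotation}
For the fields \eqref{rot} the problem is one of small divisors, as it is for real coefficients in \cite{mu}.

\begin{proposition}\label{rotprop}
Let $L$ have the form \eqref{rot}. If $P$ is locally solvable at the origin, then \eqref{D} holds. If \eqref{D} holds, then $P$ is solvable on bounded sets.
\end{proposition}
{\bf Proof.} Put $c_k=c+i\sum k_j\lambda_j$. Suppose that $P$ is locally solvable at the origin. By Lemma 6.1.2 of \cite{ho}, there are a neighborhood $V$ of $0$ and constants $C,m$ such that
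$$\Big|\int f\phi\,dx\Big|\leq C\|f\|_{C^m}\|{}^tP\phi\|_{C^m},\qquad f,\phi\in C_0^\infty(V).$$
Choose a nonzero real function $\chi\in C_0^\infty(V)$, independent of the angles $\theta_j$ and supported where all the $z_j$ are nonzero. Take $\phi=\chi e^{-i\<k,\theta\>}$ and $f=\overline\phi$. Then ${}^tP\phi=c_k\phi$, so $1\leq C'(1+|k|)^{2m}|c_k|$. This is \eqref{D}.

Conversely, expand $f\in C^\infty(\R^n)$ in a Fourier series $\sum f_k$ with respect to the rotations of $z_1,\dots,z_d$. Then $Pf_k=c_kf_k$, and the $f_k$ decrease rapidly in $k$, uniformly on compact sets. Under \eqref{D}, the series $u=\sum f_k/c_k$ converges locally uniformly, and $Pu=f$. \fine

\appendix
\section{Appendix I. Commuting real and imaginary parts}
In this appendix $AB=BA$. The first lemma reduces the estimate for $P$ to one for a real flow. It uses the transference method of Calder\'on, Coifman and Weiss \cite{cw}.

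\begin{lemma}\label{escape}
Let $U$ be a bounded open set, and put
$$E_t=\{x:\ e^{sA}x\in U\ \text{ for }0\leq s\leq t\}.$$
If the measure of $E_t$ is $O(t^{-2})$ as $t\to+\infty$, then
$$\|\phi\|_{L^1}\leq C\|{}^tP\phi\|_{L^4},\qquad\phi\in C_0^\infty(U).$$
\end{lemma}
{\bf Proof.} We can choose $\rho_1,\rho_2\in\R$ so that $-{}^tP=Z_1+iZ_2$, where
$$Z_1=X+\gamma_1,\quad Z_2=Y+\gamma_2,\qquad\gamma_1=\tfrac14\tr A+i\rho_1,\quad\gamma_2=\tfrac14\tr B+i\rho_2 .$$
The operators
$$T_{t_1,t_2}\phi(x)=e^{t_1\gamma_1+t_2\gamma_2}\phi(e^{t_1A+t_2B}x)$$
are isometries of $L^4(\R^n)$, and $\p_{t_j}T_{t_1,t_2}\phi=T_{t_1,t_2}Z_j\phi$. We recall the Calder\'on--Zygmund inequality (\cite{st}, Chap.~III, \S1.3)
$$\|\p_{t_1}g\|_{L^4(\R^2)}\leq C\|(\p_{t_1}+i\p_{t_2})g\|_{L^4(\R^2)},\qquad g\in C_0^\infty(\R^2).$$
Apply it, for each $x$, to $g=\chi(t_1/R,t_2/R)\,T_{t_1,t_2}\phi(x)$, with a fixed nonzero $\chi\in C_0^\infty(\R^2)$. Then take the $L^4$ norm in $x$ and divide by $R^{1/2}$. The terms where $\chi$ is differentiated are $O(1/R)$. Letting $R\to\infty$, we get
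\begin{equation}\label{transf}
\|Z_1\phi\|_{L^4}\leq C\|{}^tP\phi\|_{L^4}.
\end{equation}

For almost every $x\in U$, the curve $e^{tA}x$ leaves $U$ at a finite positive time. Integrating $\p_tT_{t,0}\phi(x)$ up to the first such time gives
$$|\phi(x)|\leq\int_0^\infty\mathbf 1_{E_t}(x)\,|T_{t,0}Z_1\phi(x)|\,dt .$$
By H\"older's inequality, $\|\phi\|_{L^1}\leq\|Z_1\phi\|_{L^4}\int_0^\infty|E_t|^{3/4}dt$. The last integral is finite, and \eqref{transf} concludes the proof. \fine

For a shear of rank one, $|E_t|$ decays only like $1/t$. This case needs a separate estimate, uniform in the constant term.

\begin{lemma}\label{shear}
Let $v\in\C^n\setminus0$, and let $\ell\neq0$ be a complex linear form which vanishes on $V=\R\re v+\R\im v$. Given a ball $U$ and $f\in C^\infty(\R^n)$, there is a constant $C$ such that
$$\Big|\int f\phi\,dx\Big|\leq C\|(\ell\p_v+\gamma)\phi\|_{C^1}\qquad\text{for all }\gamma\in\C,\ \phi\in C_0^\infty(U).$$
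\end{lemma}
{\bf Proof.} For smooth functions $g$ on $V$, supported in a ball of fixed radius, we have
\begin{equation}\label{sup}
\sup|g|\leq C\sup|(\p_v+\mu)g|,
\end{equation}
with $C$ independent of $\mu\in\C$. If $\dim V=1$, this follows by integrating the ordinary differential equation in the direction in which its exponential factor does not grow. If $\dim V=2$, then $\p_v$ is a Cauchy--Riemann operator on $V$. We remove $\mu$ by conjugation with $e^{i\<x,\eta\>}$ for a suitable real $\eta$, and apply Cauchy's formula.

Put $\psi=(\ell\p_v+\gamma)\phi$. The form $\ell$ is constant on each translate of $V$. Applying \eqref{sup} to $\phi$ and to $\p_v\phi$ on these translates, we get $|\ell\phi|+|\ell\p_v\phi|\leq C\|\psi\|_{C^1}$. Since $\gamma\phi=\psi-\ell\p_v\phi$, it follows that
\begin{equation}\label{point}
(|\ell|+|\gamma|)\,|\phi|\leq C\|\psi\|_{C^1}.
\end{equation}
If $\re\ell$ and $\im\ell$ are independent, then $1/|\ell|\in L^1(U)$ and we are done.

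Otherwise we may assume that $\ell$ is real, after moving a constant factor into $v$. Choose $F\in C^\infty(\R^n)$ with $\p_vF=f$. Since $\p_v$ is tangent to the level sets of $\ell$, an integration by parts gives
$$\int f\phi\,dx=\int_{|\ell|\leq|\gamma|}f\phi\,dx-\int_{|\ell|>|\gamma|}\frac{F\psi}{\ell}\,dx+\gamma\int_{|\ell|>|\gamma|}\frac{F\phi}{\ell}\,dx .$$
The first and third terms are absent if $\gamma=0$. If $\gamma\neq0$, they are bounded by $C\|\psi\|_{C^1}$, by \eqref{point} and because $|\gamma|\int_{|\gamma|}^\infty t^{-2}dt=1$. In the second term only the part of $F\psi$ which is odd under reflection in the hyperplane $\ell=0$ contributes, and this part is bounded by $C|\ell|\,\|\psi\|_{C^1}$. \fine

\begin{proposition}\label{typeI}
If $L$ is of type {\rm(I)} and $G$ is unbounded, then $P$ is solvable on bounded sets for every $c\in\C$.
\end{proposition}
{\bf Proof.} Suppose first that $A$ or $B$ has an eigenvalue with nonzero real part. After multiplying $P$ by a constant, we may assume that $A$ has an eigenvalue $\kappa$ with $\re\kappa>0$. Then $\ell(e^{tA}x)=e^{t\kappa}\ell(x)$ for some linear form $\ell\neq0$. So $|E_t|$ decays exponentially, and Lemma \ref{escape} gives \eqref{HB}.

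Suppose next that both spectra are imaginary. Let $A=S_1+N_1$ and $B=S_2+N_2$ be the decompositions into semisimple and nilpotent parts. These four matrices commute. The closure $\mathbb T$ of $\{e^{t_1S_1+t_2S_2}\}$ is a torus, possibly trivial. Since $G$ is unbounded, $(N_1,N_2)\neq(0,0)$. Let $U$ be the unit ball of a $\mathbb T$-invariant Euclidean norm.

If some real combination of $N_1$ and $N_2$ has rank at least $2$, we may assume that it is $N_1$. For $x\in E_t$, the polynomial $s\mapsto e^{sN_1}x$ has degree less than $n$ and norm at most $1$ on $[0,t]$. So its derivative at $0$ satisfies $|N_1x|\leq C/t$. Hence $|E_t|=O(t^{-2})$, and Lemma \ref{escape} applies again.

In the remaining case all real combinations of $N_1,N_2$ have rank at most $1$. Two rank one matrices whose sum has rank at most $1$ have the same range or the same kernel. Therefore $(N_1+iN_2)x=\ell(x)v$, where $v$ or $\ell$ is real. By nilpotency $\ell(v)=0$, so $\ell$ vanishes at $\re v$ and $\im v$.

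Let $\phi\in C_0^\infty(U)$ and $\psi=-{}^tP\phi$. Expand both in Fourier series with respect to the action of $\mathbb T$, which commutes with ${}^tP$. The vector field associated with $S_1+iS_2$ acts on each component as a scalar. Thus
$$\psi_k=(\ell\p_v+\gamma_k)\phi_k,\qquad\phi_k\in C_0^\infty(U),$$
for suitable constants $\gamma_k$. Lemma \ref{shear} gives
$$\Big|\int f\phi\,dx\Big|\leq C\sum_k\|\psi_k\|_{C^1}\leq C'\|\psi\|_{C^m},\qquad m=\dim\mathbb T+2,$$
which is \eqref{HB}. \fine

\section{Appendix II. Fields tangent to parallel planes}
For the last two types, a Fourier transform in one variable leads to an ordinary differential equation. As in \cite{nt}, the sign condition selects the direction in which it has to be integrated. Type (III) is a planar problem with parameters, of the kind considered in \cite{tr3} and \cite{me}. We include the short proof in order to cover an arbitrary constant term.

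\begin{proposition}\label{typeIII}
If $L$ is of type {\rm(III)}, then $P$ is solvable on bounded sets for every $c\in\C$.
\end{proposition}
{\bf Proof.} Let $f\in C_0^\infty(\R^n)$. The variables $x_3,\dots,x_n$ are parameters, and all the bounds below are uniform in them. Put $t=\log r$, and look for $u=r^{-\sigma}w$ with $0<\sigma<1$. The function $g=r^\sigma f/p$ is a Schwartz function of $t$, uniformly in $\theta$. After a Fourier transform in $t$, the equation becomes
\begin{equation}\label{circle}
\p_\theta\hat w+h\hat w=\hat g,\qquad h(\theta,\xi)=(i\xi-\sigma)\frac{b(\theta)}{p(\theta)}+\frac{c}{p(\theta)} .
\end{equation}
We have $H(\xi):=\int_0^{2\pi}h\,d\theta=(i\xi-\sigma)\beta_0+\gamma_0$, where $\beta_0,\gamma_0$ are constants and $\im\beta_0\neq0$. Discarding countably many values of $\sigma$, we may assume that $H(\xi)\notin2\pi i\Z$ for all real $\xi$. Since $|\re H(\xi)|\to\infty$ as $|\xi|\to\infty$, both $|1-e^{H}|$ and $|1-e^{-H}|$ are bounded away from zero.

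The periodic solution of \eqref{circle} is given, with either choice of sign, by
$$\hat w(\theta,\xi)=\frac1{1-e^{\mp H(\xi)}}\int_{\theta\mp2\pi}^{\theta}\exp\Big(-\int_{\theta'}^{\theta}h\Big)\,\hat g(\theta',\xi)\,d\theta' .$$
Now $\re h=-\xi\im(b/p)+O(1)$, and $\im(b/p)$ does not change sign. So for each $\xi$ one of the two choices makes the exponential bounded, uniformly in $\xi$. Hence $\sup_\theta|\hat w|\leq C\sup_\theta|\hat g|$, and $w$ is bounded. The function $u=r^{-\sigma}w$ is locally integrable and solves $Pu=f$ for $r>0$. By Lemma \ref{remov} it does so in $\R^n$. \fine

\begin{proposition}\label{typeIV}
If $L$ is of type {\rm(IV)}, then $P$ is solvable on bounded sets for every $c\in\C$.
\end{proposition}
{\bf Proof.} Since $L\alpha=\alpha$, the number $1$ is an eigenvalue of $M$. By Lemma \ref{shift} we may assume that $\re c\leq0$. It is enough to solve $Pu=f$ in the cube $(-1,1)^n$ when $f$ has compact support in it.

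Fix $x_3\neq0$ and $x_4,\dots,x_n$, and take the Fourier transform in $x_2$, with dual variable $\xi$. Write $\alpha(t)=t+ix_3$ and $\beta(t)=a\alpha(t)+bx_3$. Denoting by $F(x_1)$ the transform of $f$, we have to solve
\begin{equation}\label{ode}
\alpha\,\hat u'+(i\xi\beta+c)\hat u=F,\qquad|x_1|<1 .
\end{equation}
Let $t_0=-1$ if $\xi\leq0$, and $t_0=1$ if $\xi>0$. For $j\geq0$, put
$$I_j(F)=\int_{t_0}^{x_1}K(x_1,t)\,\alpha(t)^{j-1}F(t)\,dt,\qquad K(x_1,t)=\exp\Big(-\int_t^{x_1}\frac{i\xi\beta+c}{\alpha}\Big).$$
Then $\hat u=I_0(F)$ solves \eqref{ode}. Recall that $\im(\beta/\alpha)\geq0$, that $\re c\leq0$, and that $\arg\alpha$ varies by at most $\pi$. For $t$ between $t_0$ and $x_1$ we therefore have
\begin{equation}\label{kernel}
|K(x_1,t)|\leq C\,|\alpha(t)/\alpha(x_1)|^{\re c}\leq C'|\alpha(t)|^{\re c}.
\end{equation}
Let $k\geq0$ be the least integer with $k+\re c>-1/4$. We claim that
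\begin{equation}\label{final}
|I_0(F)|\leq C(1+|\xi|)^{N}|x_3|^{-1/4}\|F\|_{C^k},
\end{equation}
where $C$ and $N$ depend only on $a,b,c$.

If $|b\,\xi x_3|>1/8$, then $|\alpha(t)|^{-1}\leq|x_3|^{-1}\leq8|b\xi|$, and \eqref{final} follows at once from \eqref{kernel}.

If $|b\,\xi x_3|\leq1/8$, put $\tilde c=c+ib\,\xi x_3$. Then $|\tilde c+j|\geq1/8$ for $0\leq j<k$. Since $\p_tK=(ia\xi+\tilde c/\alpha)K$ and $F$ vanishes near $t_0$, an integration by parts gives
$$(\tilde c+j)\,I_j(F)=\alpha(x_1)^jF(x_1)-I_{j+1}(F'+ia\xi F).$$
We use this identity for $j=0,\dots,k-1$. It remains to estimate $I_k(F_k)$, where $F_k=(\p_t+ia\xi)^kF$. By \eqref{kernel} and the choice of $k$,
$$|I_k(F_k)|\leq C\sup|F_k|\int_{-1}^1|\alpha(t)|^{-5/4}dt\leq C'|x_3|^{-1/4}\sup|F_k| .$$
This proves \eqref{final}.

The norm $\|F\|_{C^k}$ decreases rapidly in $\xi$, uniformly in $x_3,\dots,x_n$. So the inverse Fourier transform $u$ of $I_0(F)$ is well defined, satisfies $|u|\leq C|x_3|^{-1/4}$, and solves $Pu=f$ where $x_3\neq0$. The hyperplane $x_3=0$ is invariant, and Lemma \ref{remov} completes the proof. \fine

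\end{document}
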